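\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sHom}{\underline{\rm Hom}}
\newcommand{\sMCM}{\underline{\rm MCM}({\rm gr}\,R)}
\DeclareMathOperator{\syz}{syz}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\title{Four points in the plane, maximal Cohen-Macaulay modules\\ and Jordan normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $R$ be the homogeneous coordinate ring of four general points in $\PP^2$. G\'elinas classified the indecomposable graded MCM modules over $R$ using Orlov's theorem, tilting theory and the solution of the Four Subspace problem. We give a short proof that uses none of these. A dimension count shows that a non-free indecomposable either is a (co)syzygy of one of five modules or has constant Betti numbers. In the second case Fitting's lemma, applied to the coefficients of the differential, reduces the problem to Jordan normal form. The proof supplies a presentation matrix for every module of complexity one. As an application we recover the equivalence of the stable category with the derived category of the $\widetilde{D}_4$ quiver.
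\end{abstract}

\tableofcontents

\section{Introduction}

A common way to classify Cohen-Macaulay modules is to translate the question into a matrix problem that has already been solved. Sometimes the minimal free resolution carries enough structure to solve the matrix problem on the spot. This paper treats such a case, in which the only normal form needed is Jordan's.

Let $k$ be an algebraically closed field of characteristic different from $2$. Let $X=\{p_1,\dots,p_4\}\subset\PP^2$ consist of four points, no three on a line, and let $R=k[X]$. The graded maximal Cohen-Macaulay (MCM) modules over $R$ were studied by G\'elinas \cite{G1}, who started from the following result. Here $Q$ is the $\widetilde{D}_4$ quiver whose four arrows point to the central vertex.

\begin{thm}[G\'elinas]\label{equiv}
The triangulated categories $\sMCM^{op}$ and ${\rm D}^b(kQ)$ are equivalent.
\end{thm}

In \cite{G1} this is deduced from Orlov's theorem \cite{Or} and from explicit complete resolutions. The modules are then classified by importing the solution of the Four Subspace problem \cite{Na,GP}, in the form given by Auslander-Reiten theory, and matching the simple regular representations with matrix factorizations. The later account \cite[Chapter 3]{G2} obtains the equivalence from the tilting theorem of Buchweitz-Iyama-Yamaura \cite{BIY}, and again relies on the known representation theory of $Q$.

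Our purpose is to prove the classification directly. Write $L_i=R/I(p_i)$ for the point modules, $k^{st}$ for the minimal MCM approximation of $k$, and $\{Q_t\}_{t\in\PP^1}$ for the pencil of conics through $X$, with singular members at $t=0,1,\infty$. A module has complexity $c$ when its Betti numbers grow like a positive multiple of $n^{c-1}$.

\begin{thm}[G\'elinas {\cite[Theorem 1.2]{G1}}]\label{main}
Up to isomorphism and degree shift, every non-free indecomposable graded MCM $R$-module occurs exactly once in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|}
\hline
Complexity & Modules & Parameters\\
\hline
$2$ & $\syz^n(k^{st})$, \ $\syz^n(L_i)$ & $n\in\Z$, \ $1\le i\le 4$\\
$1$ & $N_t\langle r\rangle$ & $t\in\PP^1\setminus\{0,1,\infty\}$, \ $r\ge1$\\
$1$ & $D_t\langle r\rangle^+$, \ $D_t\langle r\rangle^-$ & $t\in\{0,1,\infty\}$, \ $r\ge1$\\
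\hline
\end{tabular}
\end{center}
The modules $N_t\langle r\rangle$ and $D_t\langle r\rangle^\pm$ are given by the matrix factorizations of $Q_t$ in Definition \ref{list}. The minimal resolution of $N_t\langle r\rangle$ has period $1$, and that of $D_t\langle r\rangle^\pm$ has period $2$.
\end{thm}

The proof has two steps. First, away from five exceptional modules and their (co)syzygies, the Betti numbers of a complete resolution form an arithmetic progression indexed by $\Z$. Being positive, they are constant. Second, write the differential of such a resolution as $xa+yb+zc$. In high degrees each of $a,b,c$ is nilpotent or invertible, and at most one is nilpotent. Dividing by the invertible ones leaves a single operator, which we put in Jordan form. The only general theory used is the duality $\Hom_R(-,R)$ on MCM modules. We also obtain presentations of the modules with $r>2$, which were asked for in \cite[Section 3.2]{G1}.

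The ingredients have classical sources, and our contribution is the way they are combined. Lemma \ref{shape} is an explicit form of Bass's observation \cite{Ba} that MCM modules without free summands over a one-dimensional Gorenstein ring are modules over ${\rm End}(\m)$, together with the passage from lattices to subspaces of Green-Reiner \cite{GR} and Ringel-Roggenkamp \cite{RR}. The arithmetic progression is the defect argument of \cite{GP,BGP}, with the syzygy in place of the Coxeter functor. Similar recurrences occur over short Gorenstein rings \cite{AIS}. The operators $a,b,c$ give the Clifford algebra action of \cite{BEH}, and their squares are Eisenbud's operators \cite{Ei}. Lemma \ref{fitting} is an elementary instance of Eisenbud's periodicity theorem and of the connectedness of support varieties \cite{Ca,Be}. The relations \eqref{rel} are familiar from the theory of two projections \cite{Da}. We reprove what we need of all this.

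Section 2 collects the background. Section 3 constructs the modules in the table, and Section 4 proves Theorem \ref{main}. Section 5, which is not needed for the classification, recovers Theorem \ref{equiv} from the same lemmas.

\section{Background}

Let $R$ be a commutative Noetherian connected graded Gorenstein $k$-algebra with irrelevant ideal $\m$. Modules over $R$ are finitely generated and graded, maps have degree zero, and $M(i)_n=M_{n+i}$. We write $\syz M$ for the kernel of a minimal free cover of $M$. The functor $M^*=\Hom_R(M,R)$, formed with maps of all degrees, is an exact duality on MCM modules, and $\Ext^1_R(M,R)=0$ for such modules \cite{Bu}. This has a standard consequence, which gives a meaning to $\syz^n$ for all $n\in\Z$.

\begin{lem}\label{syz}
The operation $\syz$ permutes the isomorphism classes of non-free indecomposable MCM modules.
\end{lem}
\begin{proof}
Let $M$ be MCM without free summands and let $0\to N\to F\to M\to0$ be minimal. A free summand of $N$ would split off $F$ because $\Ext^1_R(M,R)=0$, contradicting $N\subseteq\m F$. The dual sequence is also minimal, since $M^*$ has no free summand. Thus $M\mapsto(\syz M)^*$ is an involution on the classes of MCM modules without free summands. It respects direct sums, so it preserves indecomposability. Now compose it with $(-)^*$.
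\end{proof}

A \emph{matrix factorization} of a non-zero-divisor $f$ in a ring $S'$ is a pair of square matrices with $\varphi\psi=\psi\varphi=f\cdot{\rm I}$. Alternating $\varphi$ and $\psi$ gives an exact complex over $S'/(f)$ \cite{Ei}, because $\varphi v=fu$ forces $v=\psi u$.

\subsection{Jordan normal form with a parity}

Grade $k[s]$ by $\Z/2$, with $s$ odd. Let $\W$ be the category of finite-dimensional graded $k[s]$-modules $W=W^+\oplus W^-$ on which $1-s^2$ is invertible. Let $P$ act by $\pm1$ on $W^\pm$, and let $\overline W$ be $W$ with the opposite parity.

\begin{lem}\label{jordan}
\begin{enumerate}[i.]
\item Setting $B=-P(1+s)$ identifies $\W$ with the category of finite-dimensional vector spaces carrying operators $B,s$ such that
\begin{equation}\label{rel}
Bs+sB=0,\qquad B^2+s^2=1,\qquad B\text{ is invertible}.
\end{equation}
\item The indecomposables of $\W$ are, without repetition,
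\[
k[s]/(s^2-t)^r\quad(t\in k\setminus\{0,1\}),\qquad k[s]/(s^r),\qquad\overline{k[s]/(s^r)},\qquad r\ge1.
\]
\end{enumerate}
\end{lem}
\begin{proof}
i. A grading with $s$ odd is the same as an involution $P$ anticommuting with $s$. Given $P$, the operator $B$ anticommutes with $s$ and $B^2=(1-s)(1+s)$. Conversely, given \eqref{rel}, the operator $1-s^2=B^2$ is invertible. Then $P=-B(1+s)^{-1}$ anticommutes with $s$, and $P^2=B^2(1-s)^{-1}(1+s)^{-1}=1$.

ii. On an indecomposable $W$ the even operator $s^2$ has a single eigenvalue $t\ne1$. If $t\ne0$, then $s\colon W^+\to W^-$ is bijective. So $W$ is determined by the operator $s^2$ on $W^+$, which must be one Jordan block. If $t=0$, let $r$ be minimal with $s^r=0$, and choose a homogeneous vector $w$ and a homogeneous linear form $\lambda$ with $\lambda(s^{r-1}w)\ne0$. Then $W=k[s]w\oplus\bigcap_{j\ge0}\ker(\lambda s^j)$, so $W=k[s]w$. The listed modules have local endomorphism rings, and they are distinguished by $t$, the dimension, and the parity of $W/sW$.
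\end{proof}

\section{List of indecomposable graded MCM modules}

Choose coordinates in which
\[
p_1=[1:1:1],\quad p_2=[-1:1:1],\quad p_3=[1:-1:1],\quad p_4=[-1:-1:1].
\]
Put $S=k[x,y,z]$, $Q_0=x^2-y^2$, $Q_\infty=y^2-z^2$, and $Q_t=Q_0+tQ_\infty$ for $t\in k$. Then $R=S/(Q_0,Q_\infty)$ is Gorenstein of dimension one, with Hilbert function $1,3,4,4,\dots$. Since $z$ is a parameter, a module is MCM exactly when $z$ acts injectively on it.

\subsection*{Modules as filtered representations}

The elements $\xi=x/z$ and $\eta=y/z$ generate a Klein four-group $G$, and $R[z^{-1}]=kG[z^{\pm1}]$. For an MCM module $M$, let $V=M[z^{-1}]_0$ and identify $M_n$ with $z^{-n}M_n\subseteq V$. Then $V$ is a finite-dimensional representation of $G$, and
\[
M_n+\xi M_n+\eta M_n\subseteq M_{n+1},\qquad M_n=0\ \ (n\ll0),\qquad M_n=V\ \ (n\gg0).
\]
Conversely, every such filtration defines an MCM module $\bigoplus_n M_nz^n$. Module maps are the $G$-linear maps that respect the filtrations. For example, $R$ is the filtration
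\[
R_0=k\cdot1\ \subset\ R_1=\langle1,\xi,\eta\rangle\ \subset\ R_2=kG .
\]
We call the least $d$ with $M_d\ne0$ the \emph{initial degree} of $M$.

\subsection{Modules of complexity two}

The four characters $\chi_i$ of $G$ are the evaluations at the points $p_i$. The module $L_i$ is $\chi_i$ with the filtration jumping from $0$ to $\chi_i$ in degree $0$. By Maschke's theorem, any module whose filtration has a single jump is a sum of shifted point modules.

Let $K$ be the module of initial degree $0$ with $K_0=k\cdot1$ and $K_1=kG$. Its endomorphisms are scalars, so it is indecomposable, and it is not free. The exact sequence
\begin{equation}\label{K}
0\to R\to K\to k(-1)\to0
\end{equation}
shows that $k^{st}=K(1)$. The kernel of the minimal cover $R\oplus R(-1)\to K$ projects isomorphically onto $\m(-1)$, so $\syz k^{st}\cong\m$. The (co)syzygies of these modules are treated in Proposition \ref{dichotomy}.

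\subsection{Modules of complexity one}

For $W\in\W$ consider the matrices of linear forms
\[
\Phi^\pm_W=x\pm(yB+zs),
\]
and put
\[
M(W)=\coker\big(\Phi^+_W\colon R(-1)\otimes_k W\to R\otimes_k W\big).
\]
By \eqref{rel}, for any $t\in k$ we have
\begin{equation}\label{mf}
\Phi^+_W\Phi^-_W=\Phi^-_W\Phi^+_W=Q_0+s^2Q_\infty=Q_t+(s^2-t)Q_\infty .
\end{equation}
So $(\Phi_W^+,\Phi_W^-)$ is a matrix factorization of $Q_t$ over $S/(Q_\infty)$, and over $S$ itself if $s^2=t$.

\begin{prop}\label{functor}
\begin{enumerate}[i.]
\item The functor $W\mapsto M(W)$ is exact and fully faithful. Its essential image consists of MCM modules and is closed under extensions.
\item The minimal resolution of $M(W)$ has differentials $\Phi_W^+,\Phi_W^-,\Phi_W^+,\dots$, and $\syz M(W)\cong M(\overline W)(-1)$.
\end{enumerate}
\end{prop}
\begin{proof}
i. Let $C=k[y,z]/(Q_\infty)$, so that $R=C[x]/(x^2-y^2)$. A graded action of $x$ on the free module $C\otimes_kW$ has the form $-(yB+zs)$ for unique operators $B,s$ on $W$. As $y^2,yz$ is a basis of $C_2$, the condition $x^2=y^2$ is equivalent to the two equations in \eqref{rel}. Hence the $M(W)$ are precisely the $R$-modules that are free over $C$ on generators of degree $0$ and have $B$ invertible. Such modules are MCM and are closed under extensions. Maps between them are the linear maps commuting with $B$ and $s$, so Lemma \ref{jordan}.i applies.

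ii. The first claim follows from \eqref{mf}. For the second, $B\,\Phi^-_WB^{-1}=x-yB+zs=\Phi^+_{\overline W}$.
\end{proof}

\begin{defn}\label{list}
For $r\ge1$ and $t\in k\setminus\{0,1\}$, put
\[
N_t\langle r\rangle=M\big(k[s]/(s^2-t)^r\big),\qquad
D_0\langle r\rangle^+=M\big(k[s]/(s^r)\big),\qquad
D_0\langle r\rangle^-=M\big(\overline{k[s]/(s^r)}\big).
\]
Define $D_1\langle r\rangle^\pm$ and $D_\infty\langle r\rangle^\pm$ by making in the matrices of $D_0\langle r\rangle^\pm$ the respective substitutions
\begin{equation}\label{subst}
(x,y,z)\mapsto(x,-z,y),\qquad(x,y,z)\mapsto(z,-y,x).
\end{equation}
These induce automorphisms of $R$, and they send $Q_0$ to $Q_1$ and $-Q_\infty$ respectively.
\end{defn}

Explicitly, with $J$ an $r\times r$ Jordan block of eigenvalue $t$, the modules $N_t\langle r\rangle$ and $D_0\langle r\rangle^+$ are the cokernels of
\begin{equation}\label{matrices}
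\begin{bmatrix}(x+y){\rm I}_r&(y+z){\rm I}_r\\(z-y)J&(x-y){\rm I}_r\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}x-y&&&\\z+y&x+y&&\\&z-y&x-y&\\&&\ddots&\ddots\end{bmatrix}_{r\times r}.
\end{equation}
Changing the sign of $y$ in the second matrix gives $D_0\langle r\rangle^-$.

\begin{prop}\label{periodic}
The modules of Definition \ref{list} are non-free, indecomposable, and pairwise non-isomorphic even up to shift. They have complexity one, and
\[
\syz N_t\langle r\rangle\cong N_t\langle r\rangle(-1),\qquad\syz D_t\langle r\rangle^\pm\cong D_t\langle r\rangle^\mp(-1).
\]
\end{prop}
\begin{proof}
For $N_t\langle r\rangle$ and $D_0\langle r\rangle^\pm$ this follows from Lemma \ref{jordan} and Proposition \ref{functor}, noting that $s$ is an isomorphism $W\cong\overline W$ when it is invertible. The substitutions \eqref{subst} transport the result to $t=1,\infty$.

It remains to separate the families. A minimal linear presentation matrix is unique up to scalar row and column operations, so the ranks of the coefficients of $x,y,z$ are invariants of the module. All three coefficients are invertible for $N_t\langle r\rangle$. For $D_t\langle r\rangle^\pm$ exactly one is singular, namely that of $z$, $y$ or $x$ according as $t=0$, $1$ or $\infty$.
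\end{proof}

Finally we check that these are the modules bearing the same names in \cite{G1}. For $r=1$ the matrices \eqref{matrices} and their substitutes are the ones used there. For larger $r$ the modules are defined there as successive non-split extensions, so the following suffices.\footnote{In our convention the superscript of $D_t\langle r\rangle^\pm$ is that of its quotient $D_t\langle1\rangle^\pm$, and the sign of the submodule in the extension alternates with $r$. Theorem \ref{main} involves only the unordered pair of modules for each $t$ and $r$.}

\begin{prop}\label{ext}
Non-split extensions of $N_t\langle r\rangle$ by $N_t\langle1\rangle$ exist, and all have middle term $N_t\langle r+1\rangle$. Non-split extensions of $D_t\langle r\rangle^\pm$ by one of $D_t\langle1\rangle^+$, $D_t\langle1\rangle^-$ exist, and all have middle term $D_t\langle r+1\rangle^\pm$.
\end{prop}
\begin{proof}
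By \eqref{subst} and Proposition \ref{functor}.i we may work in $\W$, where the evident quotient maps give existence. In a non-split extension of a cyclic module by a simple one, any homogeneous lift of the generator generates the middle term. That term is therefore determined by the parity of its generator and the characteristic polynomial of $s$.
\end{proof}

\section{Proof of the classification result}

\subsection{Reduction to constant Betti numbers}

\begin{lem}\label{shape}
Let $M$ be a non-free indecomposable MCM module of initial degree $d$. Then $M_{d+1}=V$, and either $M$ is generated in degree $d$ or $M\cong K(-d)$.
\end{lem}
\begin{proof}
We may take $d=0$. Let $U=M_0+\xi M_0+\eta M_0\subseteq M_1$.

Suppose that $\xi\eta M_0\subseteq U$. Then $U$ is $G$-stable, so it has a $G$-stable complement $U'$. Every $M_n$ contains $U$ or is contained in it, so $V=U\oplus U'$ is a decomposition of $M$. Thus $U=V$, which says that $M_1=V$ and that $M_0$ generates $M$.

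Otherwise choose $w\in M_0$ and a linear form $\lambda$ on $V$ with $\lambda(U)=0$ and $\lambda(\xi\eta w)=1$. If $\xi\eta M_0\not\subseteq M_1$, choose them so that also $\lambda(M_1)=0$. The map
\begin{equation}\label{f}
f\colon V\to kG,\qquad f(v)=\lambda(\xi\eta v)\,1+\lambda(\eta v)\,\xi+\lambda(\xi v)\,\eta+\lambda(v)\,\xi\eta
\end{equation}
is $G$-linear, with $f(M_0)\subseteq k\cdot1$ and $f(w)=1$. If $\lambda(M_1)=0$, then $f(M_1)\subseteq R_1$, so $f$ is a surjection $M\to R$, which is impossible. Hence $\xi\eta M_0\subseteq M_1$. Now $g\mapsto gw$ is a map $K\to M$ with left inverse $f$, and so $M\cong K$.
\end{proof}

For $M$ as in the lemma, put
\[
\nu(M)=\dim M_d,\qquad e(M)=\dim V,\qquad\delta(M)=2\nu(M)-e(M).
\]
The Hilbert function of $M$, starting in degree $d$, is $\nu,e,e,\dots$. If $M$ is generated in degree $d$, then $\syz M$ is the kernel of $R(-d)^{\nu}\to M$. Its Hilbert function, starting in degree $d+1$, is therefore
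\[
3\nu-e,\quad4\nu-e,\quad4\nu-e,\quad\dots.
\]
As $\syz M$ is indecomposable, there are two cases.
\begin{enumerate}[(a)]
\item If $e=3\nu$, then the filtration of $\syz M$ has a single jump, so $\syz M$ is a shifted point module.
\item If $e<3\nu$, then $\syz M$ has initial degree $d+1$, and
\[
\nu(\syz M)=\nu(M)+\delta(M),\qquad\delta(\syz M)=\delta(M).
\]
\end{enumerate}

\begin{prop}\label{dichotomy}
\begin{enumerate}[i.]
\item For $n\ge1$ the modules $\syz^nL_i$ and $\syz^nk^{st}$ are generated in degree $n$, minimally by $n+1$ and $2n+1$ elements respectively.
\item The modules $\syz^nL_i$ and $\syz^nk^{st}$, $n\in\Z$, have complexity two and are pairwise non-isomorphic even up to shift.
\item Every other non-free indecomposable MCM module has, up to shift, a linear minimal resolution with constant Betti numbers.
\end{enumerate}
\end{prop}
\begin{proof}
i. If $\delta(M)>0$, then $M$ is not a shift of $K$, which has $\delta=-2$, and $e<3\nu$. So (b) applies to $M$, and inductively to all its syzygies. Start from $L_i$, where $(\nu,\delta)=(1,1)$, and from $\m=\syz k^{st}$, where $(\nu,\delta)=(3,2)$.

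ii. The complexity is given by i. Suppose $\syz^nY\cong(\syz^{n'}Y')(j)$ with $Y,Y'$ among the five modules $k^{st},L_1,\dots,L_4$. Comparing high Betti numbers gives $n=n'$. Then $Y\cong Y'(j)$ by Lemma \ref{syz}, so $Y=Y'$.

iii. Suppose that no $\syz^nM$, $n\in\Z$, is a shift of $K$ or of a point module. By Lemma \ref{shape} each $\syz^nM$ is generated in its initial degree, and (b) applies to each of them. So these degrees increase by one at every step, and
\[
0<\nu(\syz^nM)=\nu(M)+n\,\delta(M)\qquad\text{for all }n\in\Z.
\]
This forces $\delta(M)=0$.
\end{proof}

\subsection{Reduction to Jordan normal form}

Let $M$ be a non-free indecomposable MCM module whose minimal resolution has terms $F_n=R(-n)\otimes_kW_n$, with $\dim W_n=\nu$ for all $n\ge0$. Write the differential as
\[
\partial=xa+yb+zc,\qquad a,b,c\colon W_{n+1}\to W_n .
\]
The space $R_2$ has basis $xy,\ xz,\ yz,\ x^2=y^2=z^2$. So $\partial^2=0$ says that
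\begin{equation}\label{clifford}
ab+ba=ac+ca=bc+cb=0,\qquad a^2+b^2+c^2=0.
\end{equation}

\begin{lem}\label{fitting}
Each of $a,b,c$ is either nilpotent or bijective in all large degrees, and at most one of them is nilpotent.
\end{lem}
\begin{proof}
We work with the transposes, denoted by the same letters, acting on $H=\bigoplus_{n\geq0}H_n$ with $H_n=\Hom_k(W_n,k)$. By minimality $\partial$ is injective on $W_{n+1}$, which means that $H_{n+1}=aH_n+bH_n+cH_n$. By \eqref{clifford}, $H$ is therefore a finitely generated module over the commutative ring $k[a^2,b^2,c^2]$, and so is Noetherian.

Choose an even $m>0$ with $\ker a^m=\ker a^{2m}$. Then $\ker a^m\cap\im a^m=0$, and both subspaces are stable under $a,b,c$. Let $\kappa_n=\dim(H_n\cap\ker a^m)$. In degree $n+m$ the two subspaces have dimensions $\kappa_{n+m}$ and $\nu-\kappa_n$, so $\kappa_{n+m}\le\kappa_n$. Since the $\kappa_n$ are non-negative integers, equality holds for all large $n$. Thus, for $n\gg0$,
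\[
H_{\ge n}=(\ker a^m)_{\ge n}\oplus(\im a^m)_{\ge n}.
\]
Dualizing splits the complex $F_{\ge n}$ as a direct sum. This complex is the minimal resolution of the indecomposable module $\syz^nM$, so one summand is zero. If it is the image, then $a$ is nilpotent. If it is the kernel, then $a$ is injective in large degrees, hence bijective. The same argument applies to $b$ and $c$.

If two of the operators were nilpotent, then by \eqref{clifford} all three would be, and $H$ would be finite-dimensional. This is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{periodic} and \ref{dichotomy}, the modules in the table are indecomposable and distinct, with the stated complexities and periods. It remains to show that a module $M$ as above is one of those in Definition \ref{list}.

If $a$ or $b$ is nilpotent, undo the corresponding substitution in \eqref{subst}, so that the nilpotent operator becomes $c$. By Lemma \ref{fitting} we may then assume that $a$ and $b$ are bijective in large degrees. Fix $n\gg0$ and use $a$ to identify all $W_j$, $j\ge n$, with a single space $W$. Let $B$ and $s$ be the operators on $W$ given by $b,c\colon W_{n+1}\to W_n$. Since $b$ and $c$ anticommute with $a$, the successive differentials are
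\[
x+yB+zs,\qquad x-yB-zs,\qquad x+yB+zs,\quad\dots
\]
The remaining relations in \eqref{clifford} now read $Bs+sB=0$ and $B^2+s^2=1$, and $B$ is invertible. So $W\in\W$ by Lemma \ref{jordan}.i, and $\syz^nM\cong M(W)(-n)$.

As $\syz^nM$ is indecomposable, so is $W$, and Lemma \ref{jordan}.ii applies. If $c$ is bijective in large degrees, then no substitution was made, $s$ is invertible, and $M(W)\cong N_t\langle r\rangle$ for some $t,r$. If $c$ is nilpotent, then so is $s$, and $M(W)\cong D_0\langle r\rangle^\pm$. In the original coordinates this is $D_t\langle r\rangle^\pm$ with $t\in\{0,1,\infty\}$. By Proposition \ref{periodic} and Lemma \ref{syz}, the list in Definition \ref{list} is closed under $\syz^{-1}$ up to shift. Hence it contains $M$.
\end{proof}

\section{Relations with the Four Subspace problem}

We now deduce Theorem \ref{equiv}, using two general results. By Buchweitz \cite{Bu}, the stable category $\sMCM$ is an algebraic triangulated category with suspension $\syz^{-1}$, equivalent to the quotient of ${\rm D}^b({\rm gr}\,R)$ by the perfect complexes. It is Krull-Schmidt, and so idempotent complete. Suppose that an object $T$ generates such a category as a thick subcategory and has $\sHom(T,T[n])=0$ for $n\ne0$. By Keller \cite[Theorem 8.7]{Ke}, there is then a contravariant triangle equivalence ${\rm E}$ onto the perfect complexes over $\underline{\rm End}(T)$, with ${\rm H}^n{\rm E}(M)=\sHom(M,T[n])$.

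As in \cite{G1}, take $T=k^{st}\oplus L_1\oplus\dots\oplus L_4$. For an MCM module $M$, let $V_i$ be the $\chi_i$-isotypic part of $V$. In this section $(-)^\vee$ is the $k$-dual.

\begin{lem}\label{homs}
Let $M$ be a non-free indecomposable MCM module of initial degree $d$. Then $\sHom(M,k^{st})=\Hom(M,k)$. If $d=0$, then $\sHom(M,L_i)=V_i^\vee$. If $d\ne0$ and $M\not\cong L_i(-1)$, then $\sHom(M,L_i)=0$.
\end{lem}
\begin{proof}
Any map from $M$ to a free module $F$ lands in $\m F$. The first claim follows from this, \eqref{K} and $\Ext^1_R(M,R)=0$.

A map $M\to L_i$ is a $G$-map $\varphi\colon V\to\chi_i$ that kills $M_{-1}$. By Lemma \ref{shape}, $M_d$ generates $V$ under $G$. So $\Hom(M,L_i)$ is zero for $d<0$, and it is $V_i^\vee$ for $d\ge0$. If $d=0$, a map factoring through a free module kills $M_0$, and so vanishes.

Let $d\ge1$. A non-zero vector of $V_i\cap M_1$ would split $L_i(-1)$ off $M$, so we may assume $V_i\cap M_1=0$. Extend $\varphi|_{V_i}$ to a linear form $\lambda$ on $V$ that kills $M_1$. Then \eqref{f} defines a map $M\to R$ whose composite with $R\to L_i$ is $\pm4\varphi$. Thus $\varphi$ is stably zero.
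\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Lemma \ref{homs} gives $\underline{\rm End}(T)\cong kQ$, with arrows induced by the surjections $L_i\to k$. Together with Lemma \ref{shape}, it also shows that $\sHom(M,T)=0$ unless $d=0$ or $M$ is one of $k^{st}$, $L_i(-1)$. For $n\ne0$ no summand of $\syz^nT$ is of this kind, by Proposition \ref{dichotomy} and because $\syz$ raises the initial degree. Hence $\sHom(T,T[n])=0$ for $n\neq0$.

Modulo perfect complexes we have $k^{st}\cong k$ and $K\cong k(-1)$. The exact sequences
\[
0\to L_i(-1)\to L_i\to k\to0,\qquad0\to\textstyle\bigoplus_iL_i(-1)\to K\to k\to0
\]
then show that $T$ and $T(-1)$ generate the same thick subcategory. This subcategory therefore contains all shifts of $k$ and of the $L_i$. It contains every MCM module $M$, because for $n\gg0$ the submodule $M_{\ge n}$ is a sum of shifted point modules and has finite colength. Keller's theorem applies, and every bounded complex over $kQ$ is perfect.
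\end{proof}

Since $kQ$ is hereditary, an indecomposable complex has cohomology in only one degree. So for a non-free indecomposable $M$ of initial degree $0$, Lemma \ref{homs} identifies ${\rm E}(M)$ with the configuration of four subspaces $V_i^\vee\subseteq M_0^\vee$. If $M=\coker\Phi$ is generated in degree $0$, then $V_i^\vee$ is the left kernel of $\Phi(p_i)$. For $N_t\langle1\rangle$ this gives the lines spanned by $(0,1)$, $(1,1)$, $(1,0)$, $(t,1)$. For $D_t\langle1\rangle^\pm=R/(l)$ it gives $M_0^\vee=k$, with $V_i^\vee\ne0$ exactly at the two points of $X$ on the line $l=0$. These are the representations $R_t$ and $S_t^\pm$ found in \cite[Section 4.2]{G1}.

\end{document}
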